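\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\rel{\mathbin{;}}
\newcommand\cv{^{\smallsmile}}
\newcommand\ident{1\textnormal{\rq}}
\newcommand\A[1]{\mathfrak{A}_{#1}}
\newcommand\two{\mathbf{2}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The independence of Tarski's axioms]{A short proof of the independence of Tarski's axioms for the calculus of relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Andr\'eka, Givant, Jipsen, and
N\'emeti that Tarski's ten axioms for the calculus of relations are
independent. It uses no operation tables. The hardest case, the
distributive law for converse, is treated by twisting the complex algebra
of the three-element group with a sign, after which each axiom is verified
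in one line. The same twist also yields the independence of the two
variants of Tarski's system introduced by those authors.
\end{abstract}

\maketitle

\section{Introduction}

The calculus of relations of De\,Morgan, Peirce, and Schr\"oder was put on
an axiomatic basis by Tarski~\cite{t41}, who soon afterwards recast his
postulates as equations. The models of the ten equations (R1)--(R10) below
are the relation algebras. McKinsey found in the 1940s that (R4) does not
follow from the other nine, and Kamel later obtained partial results for a
different system; see~\cite{agjn} for this history. The independence of all
ten axioms was finally established by Andr\'eka, Givant, Jipsen, and
N\'emeti~\cite{agjn}, whose proof is the only one known to us.

The longest part of that proof concerns (R9), the distributive law for
converse. Its independence model, found by computer, is presented by
altering some entries in the tables of an eight-element relation algebra,
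and the other axioms are checked in about twenty cases. The models for (R2)
and (R4) are also given by tables and checked by cases.

The purpose of this paper is to replace these verifications with
calculations. The main observation is that the model for (R9) is given by
the formulas
\[
r\rel s=r^{\sigma}s,\qquad r\cv=r^{\rho},
\]
where $r$ and $s$ are subsets of the three-element group, and
$\rho,\sigma=\pm1$ are signs attached to $r$ and $s$. Signs multiply under
relative multiplication and change under complement, so the axioms reduce to
the laws of exponents. Two further observations shorten the rest. The
axioms (R1), (R2), and (R8) can all be treated by putting different
additions on the numbers $\pm1$ and, for (R2), $0$. The axiom (R4) can be
treated by cutting the infinite cyclic group down to three elements, and
then (R10) is inherited from the group.

Most of the algebras themselves are not new. Those for (R2) and (R5)--(R10)
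occur in~\cite{agjn} up to isomorphism, and those for (R1) and (R3) differ
from the ones given there only in the complement. What is new is the
description of the harder models and the resulting proof. The model for (R4)
is not McKinsey's. It is an instance of relativization, a construction
studied by Maddux~\cite{ma82}. The idea of twisting a product, by applying
to one factor an automorphism that depends on the other, is borrowed from
Dickson's construction of near-fields~\cite{di05}.

The last two sections are not needed for the main theorem. They treat the
two alternative axiom systems of~\cite{agjn}. There a mirror image of the
twisted algebra replaces the separate model, again verified by cases, that
is constructed for this purpose in~\cite{agjn}.

\section{Axioms and fundamental notions}

We consider algebras $(A,+,-,\rel,{}\cv,\ident)$. The binary operations $+$
and $\rel$ are \emph{addition} and \emph{relative multiplication}, the unary
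operations $-$ and ${}\cv$ are \emph{complement} and \emph{converse}, and
the constant $\ident$ is the \emph{identity element}. Unary operations bind
most tightly, and $+$ least tightly.

\begin{definition}
Such an algebra is a \emph{relation algebra} if it satisfies the following
equations.
\begin{enumerate}
\item[(R1)] $r+s=s+r$.
\item[(R2)] $r+(s+t)=(r+s)+t$.
\item[(R3)] $-(-r+s)+-(-r+-s)=r$.
\item[(R4)] $r\rel(s\rel t)=(r\rel s)\rel t$.
\item[(R5)] $r\rel\ident=r$.
\item[(R6)] $(r\cv)\cv=r$.
\item[(R7)] $(r\rel s)\cv=s\cv\rel r\cv$.
\item[(R8)] $(r+s)\rel t=r\rel t+s\rel t$.
\item[(R9)] $(r+s)\cv=r\cv+s\cv$.
\item[(R10)] $r\cv\rel-(r\rel s)+-s=-s$.
\end{enumerate}
\end{definition}

Axioms (R1)--(R3) hold exactly when $(A,+,-)$ is a Boolean
algebra~\cite{hu33}. We then use the Boolean notation $0$, $1$, $\cdot$, and
$\le$, and (R10) says that $r\cv\rel-(r\rel s)\le-s$.

One remark will be used repeatedly.
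\begin{itemize}
\item[$(*)$] If $(A,\rel,\ident)$ is a commutative monoid and converse is
the identity function, then (R4)--(R7) and (R9) hold, whatever the addition
and complement may be.
\end{itemize}

\section{Examples of algebras}

Let $\two$ be the Boolean algebra $\{0,1\}$ with $r\rel s=r\cdot s$,
$r\cv=r$, and $\ident=1$. It is a relation algebra: in view of $(*)$, only
(R8) and (R10) need checking, and both are Boolean laws. If an operation of
$\two$ is changed, the axioms that do not mention it remain true.

By a \emph{numerical algebra} we mean one of the sets of integers $\{1,-1\}$
and $\{1,0,-1\}$, with ordinary multiplication as relative multiplication,
negation as complement, $r\cv=r$, and $\ident=1$. Its addition may be any
binary operation, and is written $\oplus$ to distinguish it from the
addition of integers. By $(*)$, every numerical algebra satisfies
(R4)--(R7) and (R9). Axiom (R10) takes the form
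\begin{equation}\label{num}
(-r^2s)\oplus(-s)=-s.
\end{equation}
On $\{1,-1\}$ we have $r^2=1$, so there \eqref{num} holds whenever $\oplus$
is idempotent.

Finally, let $G$ be an abelian group with identity $\iota$. For subsets $r$
and $s$ of $G$, put
\[
rs=\{xy:x\in r,\ y\in s\},\qquad r^{-1}=\{x^{-1}:x\in r\},\qquad r^1=r.
\]
This product is associative and commutative, has the identity $\{\iota\}$,
and distributes over unions. Inversion is an involution that preserves
products, unions, intersections, and complements. Moreover,
\begin{equation}\label{grp}
r^{-1}(G\setminus rs)\subseteq G\setminus s,
\end{equation}
because $x\in r$ and $x^{-1}y\in s$ imply $y\in rs$. These are the familiar
facts that make the subsets of $G$ a relation algebra, the \emph{complex
algebra} of~$G$.

\section{Independence}

A set of axioms is \emph{independent} if none of its members is a
consequence of the others.

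\begin{theorem}[\cite{agjn}]\label{main}
The axioms \textnormal{(R1)--(R10)} form an independent set.
\end{theorem}

For each $n$ we exhibit an algebra $\A n$ that violates (R$n$) and satisfies
the other nine axioms.

\section{Independence of (R1)}

Let $\A1$ be the numerical algebra on $\{1,-1\}$ with $r\oplus s=r$. This
addition is not commutative. It is idempotent, so (R10) holds. Both sides of
(R2) and of (R3) equal $r$, and both sides of (R8) equal $rt$.

\section{Independence of (R2)}

Let $\A2$ be the numerical algebra on $\{1,0,-1\}$ with
$r\oplus s=\sgn(r+s)$. Axiom (R2) fails, since $1\oplus(1\oplus-1)=1$ and
$(1\oplus1)\oplus-1=0$.

Axiom (R1) is clear. Multiplication by $1$, $0$, or $-1$ commutes with
$\sgn$, which gives (R8). Equation \eqref{num} holds because
$\sgn(-(r^2+1)s)=-s$. The left side of (R3) is
\[
\sgn\bigl(\sgn(r-s)+\sgn(r+s)\bigr).
\]
If $r=0$, the two summands cancel. Otherwise each of them is $r$ or $0$, and
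they are not both $0$. In either event the value is $r$.

\section{Independence of (R3)}

Obtain $\A3$ from $\two$ by putting $-r=1$ for all $r$. Only (R3) and (R10)
are affected. The left side of (R3) is always $1$, so (R3) fails for $r=0$.
Both sides of (R10) are~$1$.

\section{Independence of (R4)}

Let $g$ generate an infinite cyclic group $G$, and put
$X=\{g^{-1},\iota,g\}$. Let $\A4$ be the Boolean algebra of subsets of $X$,
with
\[
r\rel s=rs\cap X,\qquad r\cv=r^{-1},\qquad\ident=\{\iota\}.
\]
Axiom (R4) fails, since
\[
\{g\}\rel(\{g\}\rel\{g^{-1}\})=\{g\},\qquad
(\{g\}\rel\{g\})\rel\{g^{-1}\}=\varnothing.
\]
As $X^{-1}=X$, axioms (R5)--(R9) follow by intersecting the corresponding
equations for subsets of $G$ with $X$. Likewise (R10) follows from
\eqref{grp}:
\[
r\cv\rel-(r\rel s)=r^{-1}(X\setminus rs)\cap X\subseteq X\setminus s.
\]

\section{Independence of (R5)}

Obtain $\A5$ from $\two$ by putting $\ident=0$. Then (R5) fails for $r=1$,
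and no other axiom mentions $\ident$.

\section{Independence of (R6)}

Obtain $\A6$ from $\two$ by putting $r\cv=0$ for all $r$. Then (R6) fails
for $r=1$. The other axioms affected are (R7) and (R9), which become $0=0$,
and (R10), which becomes $0+-s=-s$.

\section{Independence of (R7)}

Let $\A7$ be the four-element Boolean algebra, with an atom as $\ident$,
with $r\cv=r$, and with
\[
r\rel\ident=r,\qquad r\rel s=0\quad\text{for }s\ne\ident.
\]
Axiom (R7) fails, since $1\rel\ident=1$ and $\ident\rel1=0$.

Axioms (R5), (R6), and (R9) are immediate. Each map $r\mapsto r\rel t$ is
the identity or is constantly $0$, so (R8) holds. Both sides of (R4) are $r$
if $s=t=\ident$, and are $0$ otherwise. For (R10), suppose that
$r\rel-(r\rel s)\ne0$. Then $r\rel s=-\ident\ne0$, which forces $s=\ident$
and $r=-\ident$. Hence $r\rel-(r\rel s)=r=-s$.

\section{Independence of (R8)}

Let $\A8$ be the numerical algebra on $\{1,-1\}$ with $r\oplus s=\max(r,s)$.
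Axiom (R8) fails, since multiplication by $-1$ does not preserve maxima.
Maximum and negation make $\{1,-1\}$ a Boolean algebra, so (R1)--(R3) hold,
and (R10) holds by idempotence.

\section{Independence of (R9)}

Let $G=\{\iota,g,g^{-1}\}$ be the group of order three. Attach \emph{signs}
to its subsets as follows: singletons have the sign $1$, doubletons have the
sign $-1$, and $\varnothing$ and $G$ have both signs. From now on, $\rho$,
$\sigma$, and $\tau$ denote arbitrary signs of $r$, $s$, and $t$
respectively. Let $\A9$ be the Boolean algebra of subsets of $G$, with
\[
r\rel s=r^{\sigma}s,\qquad r\cv=r^{\rho},\qquad\ident=\{\iota\}.
\]
The choice of signs does not matter, for if $u$ is $\varnothing$ or $G$,
then $u^{-1}=u$ and $r^{-1}u=ru$ for every $r$. Axiom (R9) fails, since
converse fixes $\{\iota\}$ and $\{g\}$ but sends their union to
$\{\iota,g^{-1}\}$.

\begin{lemma}\label{signs}
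The sets $r\cv$, $-r$, and $r\rel s$ have the signs $\rho$, $-\rho$, and
$\rho\sigma$ respectively.
\end{lemma}

\begin{proof}
The first two claims follow from $|r\cv|=|r|$ and $|{-r}|=3-|r|$. If one of
$r$ and $s$ is a singleton, then its sign is $1$, and $r\rel s$ has the same
size as the other one. If neither is a singleton, then $r\rel s$ is
$\varnothing$ or $G$, and so has both signs. Indeed, either a factor is
empty, or both factors have at least two elements. In the latter case
$r^\sigma$ meets $\{z\}s^{-1}$ for every $z\in G$, so that $r^\sigma s=G$.
\end{proof}

Axioms (R4)--(R8) and (R10), in this order, now follow from
Lemma~\ref{signs}:
\begin{align*}
r\rel(s\rel t)&=r^{\sigma\tau}s^{\tau}t=(r^{\sigma}s)^{\tau}t
   =(r\rel s)\rel t,\\
r\rel\ident&=r\{\iota\}=r,\\
(r\cv)\cv&=(r^{\rho})^{\rho}=r,\\
(r\rel s)\cv&=(r^{\sigma}s)^{\rho\sigma}=(s^{\sigma})^{\rho}r^{\rho}
   =s\cv\rel r\cv,\\
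(r+s)\rel t&=(r\cup s)^{\tau}t=r^{\tau}t\cup s^{\tau}t=r\rel t+s\rel t,\\
r\cv\rel-(r\rel s)&=(r^{\rho})^{-\rho\sigma}(G\setminus r^{\sigma}s)
   =(r^{\sigma})^{-1}(G\setminus r^{\sigma}s)\subseteq G\setminus s.
\end{align*}
The final inclusion is \eqref{grp} with $r^\sigma$ in place of $r$.

\section{Independence of (R10)}

Obtain $\A{10}$ from $\two$ by putting $r\rel s=r+s$ and $\ident=0$. For
$r=s=1$, the left side of (R10) is $1$ and the right side is $0$. Axioms
(R4)--(R7) and (R9) hold by $(*)$, and (R8) is the Boolean law
$(r+s)+t=(r+t)+(s+t)$.

This completes the proof of Theorem~\ref{main}.\qed

\section{Two variants of Tarski's axiom system}

Consider the other distributive law for relative multiplication,
\begin{equation}\tag{R8$'$}
r\rel(s+t)=r\rel s+r\rel t.
\end{equation}
Let $\mathcal T$ consist of (R1)--(R6), (R8$'$), and (R10). The systems
$\mathcal R$ and $\mathcal S$ of~\cite{agjn} are obtained from $\mathcal T$
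by adding (R9) and (R8) respectively. The arguments of this section are
those of~\cite{agjn}, which draws on \cite[Theorem~313]{ma06}. They are
repeated to keep the paper self-contained.

\begin{lemma}\label{derive}
The axioms $\mathcal T$ imply \textnormal{(R7)}. Together with
\textnormal{(R8)}, they imply \textnormal{(R9)}.
\end{lemma}

\begin{proof}
By (R8$'$), relative multiplication is monotone in its second argument. So
if $(r\rel s)\cdot t=0$, then $r\cv\rel t\le r\cv\rel-(r\rel s)\le-s$.
Applying this also to $r\cv$, and using (R6), we get
\begin{equation}\label{rot}
(r\rel s)\cdot t=0\iff(r\cv\rel t)\cdot s=0.
\end{equation}
By (R5), the case $t=\ident$ reads
\begin{equation}\label{rot1}
r\cv\cdot s=0\iff(r\rel s)\cdot\ident=0.
\end{equation}
Now \eqref{rot1}, (R4), and \eqref{rot} give
\begin{align*}
(r\rel s)\cv\cdot t=0&\iff(r\rel(s\rel t))\cdot\ident=0\\
&\iff r\cv\cdot(s\rel t)=0\iff(s\cv\rel r\cv)\cdot t=0.
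\end{align*}
If (R8) holds, then \eqref{rot1} also gives
\[
(r+s)\cv\cdot t=0\iff(r\rel t+s\rel t)\cdot\ident=0
\iff(r\cv+s\cv)\cdot t=0.
\]
Both claims follow, since two elements of a Boolean algebra that are
disjoint from the same elements are equal.
\end{proof}

\begin{theorem}[\cite{agjn}]
Each of $\mathcal R$ and $\mathcal S$ is equivalent to
\textnormal{(R1)--(R10)}.
\end{theorem}

\begin{proof}
Under (R6), (R7), and (R9), converse is a bijection that preserves sums and
reverses relative products, so (R8) and (R8$'$) are equivalent. Hence
Tarski's axioms imply $\mathcal R$ and $\mathcal S$. Conversely, by
Lemma~\ref{derive}, $\mathcal R$ implies (R7) and therefore (R8), while
$\mathcal S$ implies (R7) and (R9).
\end{proof}

\section{The independence of axiom systems $\mathcal R$ and $\mathcal S$}

For $n=1,\dots,6,10$, relative multiplication in $\A n$ is commutative.
Hence $\A n$ satisfies (R8$'$), and shows the independence of (R$n$) in both
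systems. The algebra $\A7$ violates (R8$'$), since otherwise it would
satisfy (R7) by Lemma~\ref{derive}, and it satisfies all the other axioms of
both systems.

It remains to find a model of $\mathcal T$ in which (R8) and (R9) fail.
Obtain $\mathfrak B$ from $\A9$ by redefining
\[
r\rel s=rs^{\rho},\qquad r\cv=r^{-\rho}.
\]
Converse now fixes $\{\iota\}$ and $\{\iota,g\}$ but sends $\{g\}$ to
$\{g^{-1}\}$, so (R9) fails. The new relative multiplication is the opposite
of the old one, so (R4) and (R8$'$) hold. Axiom (R5) is immediate. Since
$r\cv$ still has the sign $\rho$, axiom (R6) holds, and by \eqref{grp},
\[
r\cv\rel-(r\rel s)=r^{-\rho}(G\setminus rs^{\rho})^{\rho}
=(r^{\rho})^{-1}(G\setminus r^{\rho}s)\subseteq G\setminus s.
\]
Thus $\mathfrak B$ is a model of $\mathcal T$. As it violates (R9), it also
violates (R8), by Lemma~\ref{derive}. This proves the last theorem.

\begin{theorem}[\cite{agjn}]
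The systems $\mathcal R$ and $\mathcal S$ are both independent.
\end{theorem}

\end{document}
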